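\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\itshape Proof: }}{\hspace*{\fill}\rule{1.3ex}{1.3ex}\par\medskip}
\def\d{\partial}
\def\na{\nabla}
\def\la{\lambda}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Completeness of twisted Lenard-Magri chains\\ on $F$-manifolds with eventual identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Arsie and Lorenzoni constructed twisted Lenard-Magri chains on semisimple $F$-manifolds with an eventual identity and two almost hydrodynamically equivalent flat connections. We remove the semisimplicity assumption and determine when the chains are \emph{complete}, that is, when their flows span a dense subspace of the whole hierarchy.

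In the holomorphic case, if no eigenvalue of $E\,\circ$ is constant along the unit, completeness is equivalent to a count of the holomorphic solutions of finitely many linear ODEs. It is also equivalent to a contour integral representation of all the flows. If $[e,E]$ is invertible, the chains can always be made complete by an arbitrarily small change of the second connection within its hydrodynamic equivalence class. In the real semisimple case we prove a global approximation theorem in the $C^\infty$ topology.

As a consequence, for every flat pencil of metrics with simple non-constant eigenvalues, resonant or not, the Lenard-Magri flows are dense among all bi-Hamiltonian systems of hydrodynamic type. In the holomorphic case a single chain is enough.

\section{Introduction}
The symmetries of a semi-Hamiltonian system in $n$ components depend on $n$ functions of one variable, and all of them are needed to solve the Cauchy problem by the generalized hodograph method \cite{Ts}. A recursive scheme produces only countably many. It is therefore natural to ask whether every symmetry can be approximated by those that the recursion provides.

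We study this question for the scheme introduced by Arsie and Lorenzoni in \cite{AL13}. They consider an $F$-manifold $(M,\circ,e)$ with an eventual identity $E$ and two almost hydrodynamically equivalent flat connections $\na$, $\na^*$. Assuming that $\circ$ is semisimple and that the canonical components of $E$ are functionally independent, they prove that the \emph{twisted Lenard-Magri chain}
\beq\label{chain}
d_\na X_0=0,\qquad d_{\na}X_{p+1}=d_{\na^*}(E\circ X_p)
\eeq
is well defined and yields commuting flows. For bi-flat $F$-manifolds, where $E$ is an Euler field and the units are flat, they later obtained a version of the recursion without semisimplicity and related it to a family of Gauss-Manin connections \cite{AL24}. Lorenzoni and Wang interpreted this family as a generalised bi-Hamiltonian structure \cite{LW}. The chains can be linearly dependent, and can even stop at the first step. This is called resonance in \cite{ALjgp}.

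The closest results on completeness known to us are the following. Tsarev proved that the family of \emph{all} integrals of hydrodynamic type of a diagonal Hamiltonian system is complete, and constructed a basis of it for the Whitham equations \cite{Ts}. For a semisimple Frobenius manifold, Dubrovin and Zhang proved that the Hamiltonians of the principal hierarchy account for the conservation laws that are polynomial in the first flat coordinate \cite[Section 3.6.5]{DZ}. This carries over to the Lenard-Magri chains when they span the principal hierarchy, which fails in resonant cases. For non-diagonalisable systems, the existence of sufficiently many symmetries is studied in \cite{BKM,LPvG,AL26}. We know of no earlier criterion for the completeness of the chains \eqref{chain}, or of the chains of a general flat pencil of metrics.

Here we give such a criterion (Theorem \ref{main}). It requires neither semisimplicity, nor homogeneity, nor a flat unit. It shows that resonance is often harmless: a single chain can be complete while the other $n-1$ produce no flow at all. The criterion involves only the singular members of a pencil of operators. In this it resembles Bolsinov's criterion for finite-dimensional Poisson pencils \cite{Bo} and the Hautus test of control theory \cite{Ha}.

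The paper is organized as follows. In Section 2 we construct the chains on an arbitrary $F$-manifold, in a setting wide enough to contain non-Egorov flat pencils too. In Section 3 we restrict their generating function to an orbit of the unit, where it solves a linear ODE.

Section 4 contains the criterion and the integral representation. The criterion excludes eigenvalues of $E\,\circ$ that are constant along the orbit. For these we obtain only a criterion for approximation of jets, and we show by an example that approximation of jets is a strictly weaker property.

In Section 5 we prove that, if $[e,E]$ is invertible, the chains of the pair $(\na,\na^*+\kappa\,*)$ are complete for all $\kappa$ outside a discrete set. Section 6 returns to the semisimple setting of \cite{AL13} and gives an explicit sufficient condition for completeness among smooth flows. In the final Section 7 we show that flat pencils of metrics satisfy our conditions automatically.

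\section{Twisted Lenard-Magri chains without semisimplicity}
Let $M$ be a smooth or complex manifold of dimension $n$ with a commutative associative product $\circ$ on $TM$ and a unit $e$. Fix a vector field $E$ and put $L=E\,\circ$. All connections are torsionless. We write $\na X=d_\na X$ for the endomorphism $Y\mapsto\na_YX$. For a $(1,1)$-tensor field $V$ we have $(d_\na V)(Y,Z)=(\na_YV)Z-(\na_ZV)Y$.

A flat connection $\na$ is \emph{compatible} with $\circ$ if $(\na_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$ \cite{Man,LPR}. In this case
\beq\label{dX}
d_\na(X\circ)(Y,Z)=Z\circ\na_YX-Y\circ\na_ZX.
\eeq
Two connections are \emph{almost hydrodynamically equivalent} \cite{AL13} if
\beq\label{ahe}
(d_\na-d_{\na^*})(X\circ)=0\qquad\text{for all }X.
\eeq

\begin{definition}
Let $\na,\na^*$ be flat connections satisfying \eqref{ahe}.
\begin{enumerate}
\item They form an \emph{$F$-pair} if $(M,\circ,e)$ is an $F$-manifold \cite{HM}, $E$ is an eventual identity, $\na$ is compatible with $\circ$, and $\na^*$ is compatible with $X*Y=E^{-1}\circ X\circ Y$.
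\item They form a \emph{Lenard pair} if there is a $(1,1)$-tensor field $R$ such that
\beq\label{R}
\na^*(LX)=L\,\na X+(RX)\circ\qquad\text{for all }X.
\eeq
\end{enumerate}
\end{definition}
The first notion is the setting of \cite[Section 10]{AL13}, without the semisimplicity and independence assumptions.

\begin{proposition}
Every $F$-pair is a Lenard pair.
\end{proposition}
\begin{pf}
We have $X\circ=(LX)\,*$. Apply \eqref{dX} to $(\na,\circ)$ and to $(\na^*,*)$. After multiplication by $E$, condition \eqref{ahe} becomes
$$Z\circ\na^*_Y(LX)-Y\circ\na^*_Z(LX)=Z\circ L\na_YX-Y\circ L\na_ZX.$$
For $Z=e$ this is \eqref{R} with $RX=\na^*_e(LX)-L\na_eX$, which is tensorial in $X$.
\end{pf}

Denote by $\cS$ the set of local vector fields $X$ such that $\na X$ is a multiplication operator, that is,
\beq\label{S}
\na_YX=Y\circ\na_eX\qquad\text{for all }Y.
\eeq
Each $X\in\cS$ defines a flow $u_\tau=(\na X)u_x$. Since $\na$ is flat, these are locally all the flows $u_\tau=Y\circ u_x$ with $d_\na(Y\circ)=0$. They form the \emph{hierarchy} attached to $\na$ in \cite{LPR,AL13}.

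\begin{theorem}\label{exist}
Let $(\na,\na^*)$ be a Lenard pair on a simply connected manifold, and let $m\in M$, $v\in T_mM$. Then \eqref{chain} has a unique solution $X_p=X_p(v)$ with $X_0(m)=v$ and $X_p(m)=0$ for $p\ge1$. All the $X_p$ belong to $\cS$, and all the flows of the hierarchy commute.
\end{theorem}
\begin{pf}
The flat field $X_0$ is in $\cS$. If $X_p\in\cS$, then $V=\na^*(LX_p)$ is a multiplication operator by \eqref{R}. Flatness of $\na^*$ gives $d_{\na^*}V=0$, so $d_\na V=0$ by \eqref{ahe}. Hence $V=\na X_{p+1}$ for a unique $X_{p+1}$ vanishing at $m$, and $X_{p+1}\in\cS$.

In flat coordinates of $\na$, the flows of $X,\tilde X\in\cS$ read $u_\tau=\d_xX$ and $u_\sigma=\d_x\tilde X$. Therefore $(u_\tau)_\sigma-(u_\sigma)_\tau=\d_x\big([\na X,\na\tilde X]u_x\big)=0$.
\end{pf}

Other constants of integration give linear combinations of the $X_p(v)$. So the span of all the chains does not depend on the normalization.

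\section{The generating function along an orbit of the unit}
In Sections 3--5 all the data are holomorphic. Let $\la_j$ be the distinct eigenvalues of $L(m)$, and let $\gamma(t)$ be the integral curve of $e$ with $\gamma(0)=m$. A $\na$-flat frame identifies vector fields along $\gamma$ with $\C^n$-valued functions of $t$, and $\na_e$ with $\d_t$. Put
\beq\label{P}
P(\la)=(L(t)-\la)\,\d_t+R(t).
\eeq
By \eqref{chain} and \eqref{R}, along $\gamma$ we have, for every $\la$,
\beq\label{rec}
X_0'=0,\qquad X_{p+1}'=P(\la)X_p+\la X_p'.
\eeq

\begin{lemma}\label{cauchy}
The $N$-jet of $X\in\cS$ at $m$ is determined by the $N$-jet of $X|_\gamma$ at $t=0$. For an $F$-pair, every $\C^n$-valued polynomial in $t$ is the restriction of an element of $\cS$.
\end{lemma}
\begin{pf}
Take coordinates in which $e=\d_t$. Equation \eqref{S} expresses each derivative of $X$ of order at most $N$ through the $\d_t^kX$ with $k\le N$. This gives the first claim.

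For an $F$-pair, \eqref{dX} shows that $d_\na(Y\circ)=0$ for $Y\in\cS$. So, starting from a flat field $Y_0$, we can solve $\na Y_{p+1}=Y_p\,\circ$, $Y_{p+1}(m)=0$. This is the principal hierarchy of \cite{LPR}. Along $\gamma$ we get $Y_p=t^pY_0/p!$.
\end{pf}

Given a small $\delta>0$, let $\Omega$ be the complement in the Riemann sphere of the discs $|\la-\la_j|\le\delta/2$. Let $U$ be a coordinate ball around $m$ on which $L$ has no eigenvalue in $\Omega$.

\begin{proposition}\label{gen}
The series $\Phi(u,\la)v=\sum_{p\ge0}\la^{-p}X_p(v)$ converges for large $\la$ and extends holomorphically to $U\times\Omega$. It satisfies $\Phi(m,\la)v=v$ and
\beq\label{GM}
\na_Y\Phi=Y\circ(\la-L)^{-1}R\,\Phi.
\eeq
In particular $\Phi(\cdot,\la)v\in\cS$, and $\Phi|_\gamma$ is the fundamental matrix of $P(\la)Z=0$.
\end{proposition}
\begin{pf}
By \eqref{chain} and \eqref{R}, the formal series solves \eqref{GM}. Its leading terms $X_0(v)$ span $TM$. Hence the curvature of the linear system \eqref{GM} vanishes to all orders at $\la=\infty$, and so it vanishes on $U\times\Omega$. The solution equal to the identity at $m$ is therefore holomorphic on $U\times\Omega$. Its Taylor coefficients at infinity satisfy the conditions that determine the $X_p(v)$.
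\end{pf}

For a bi-flat $F$-manifold, $(L-\la)\Phi v$ is a flat section of the Gauss-Manin connection of \cite{AL24}.

Fix a subspace $W\subset T_mM$. We define two numbers:
\begin{itemize}
\item $\mu_j$ is the order of vanishing of $\det(L(t)-\la_j)$ at $t=0$;
\item $k_j(W)$ is the dimension of the space of holomorphic germs $Z(t)$ with $P(\la_j)Z=0$ and $Z(0)\in W$.
\end{itemize}
Suppose that all the $\mu_j$ are finite, so that no eigenvalue of $L$ is constant along $\gamma$. Call $r>0$ \emph{small} if $L,R$ are holomorphic near $|t|\le r$ and no $\det(L(t)-\la_j)$ vanishes for $0<|t|\le r$. Let $B_r$ be the Banach space of $\C^n$-valued functions continuous on $|t|\le r$ and holomorphic inside. Put
$$B^W_r=\{Z:\ Z'\in B_r,\ Z(0)\in W\}.$$
The next lemma is a form of the classical index theorem for linear ODEs \cite{Mal}.

\begin{lemma}\label{index}
For small $r$, the operator $P(\la_j):B^W_r\to B_r$ has closed range of codimension $k_j(W)-\dim W+\mu_j$. It is onto if and only if every polynomial is of the form $P(\la_j)Z$ for a holomorphic germ $Z$ with $Z(0)\in W$.
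\end{lemma}
\begin{pf}
The map $\d_t:B_r^W\to B_r$ is onto with kernel $W$. Multiplication by $L-\la_j$ on $B_r$ is injective, and its range has codimension $\mu_j$ by the Smith normal form at $t=0$. The map $Z\mapsto RZ$ is compact. So $P(\la_j)$ is Fredholm of index $\dim W-\mu_j$.

The equation $P(\la_j)Z=y$, with $y\in B_r$, has no singular point in $0<|t|\le r$. Hence a germ of solution with $Z(0)\in W$ extends to an element of $B_r^W$. In particular the kernel has dimension $k_j(W)$. The last claim follows because polynomials are dense in $B_r$.
\end{pf}

\section{A criterion for completeness}
\begin{definition}
The chains issued from $W$ are \emph{complete at $m$} if, for every germ $X\in\cS$ at $m$, the tensor $\na X$ is a uniform limit, on some neighbourhood of $m$, of linear combinations of the $\na X_p(v)$ with $p\ge1$, $v\in W$. When $W$ is not mentioned we mean $W=T_mM$.
\end{definition}

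\begin{theorem}\label{main}
Let $(\na,\na^*)$ be a holomorphic Lenard pair such that all the $\mu_j$ are finite. Then $k_j(W)\ge\dim W-\mu_j$ for every $j$. Consider the following statements.
\begin{enumerate}
\item[(a)] $k_j(W)=\dim W-\mu_j$ for every $j$.
\item[(b)] Every germ $X\in\cS$ with $X(m)=0$ can be written near $m$ as
\beq\label{int}
X(u)=\frac1{2\pi i}\sum_j\oint_{|\la-\la_j|=\delta}\Phi(u,\la)\,c(\la)\,d\la ,
\eeq
for some small $\delta>0$ and some $W$-valued function $c$ holomorphic on the discs $|\la-\la_j|<2\delta$.
\item[(c)] The chains issued from $W$ are complete at $m$.
\end{enumerate}
Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c). For an $F$-pair the three statements are equivalent.
\end{theorem}
\begin{pf}
The inequality follows from Lemma \ref{index}.

\smallskip\noindent
(a) $\Rightarrow$ (b). Put $y=(X|_\gamma)'$ and choose a small $r$ with $y\in B_r$. We solve the equation $P(\la)Z=y$ in two ways and compare the solutions.

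By Lemma \ref{index}, $P(\la_j)$ has a bounded right inverse $G_j:B_r\to B_r^W$. Choose $\delta$ so that the discs $|\la-\la_j|<2\delta$ are disjoint and
$$P(\la)G_j=1-(\la-\la_j)\,\d_tG_j$$
is invertible on the $j$-th disc. Then $Z_j=G_j(P(\la)G_j)^{-1}y$ solves the equation and is holomorphic in $\la$ on that disc. Put $c(\la)=Z_j(0,\la)\in W$ there.

Next take $\Omega$ and $U$ as in Proposition \ref{gen}, and $r'\le r$ such that $\gamma(t)\in U$ for $|t|<r'$. For $\la\in\Omega$ the problem
$$Z'=(\la-L)^{-1}(RZ-y),\qquad Z(0)=0$$
is non-singular on $|t|<r'$. Its solution $Z_\infty$ is holomorphic in $\la\in\Omega$, and at infinity
$$Z_\infty=-\la^{-1}X|_\gamma+O(\la^{-2}).$$
On the circle $|\la-\la_j|=\delta$, the difference $Z_j-Z_\infty$ solves the homogeneous equation with initial value $c(\la)$. Thus
\beq\label{diff}
Z_j-Z_\infty=\Phi\,c.
\eeq
Integrate over the circles and add. The $Z_j$ contribute nothing, while $-Z_\infty$ contributes $2\pi i\,X|_\gamma$. So \eqref{int} holds along $\gamma$. Both sides belong to $\cS$, hence \eqref{int} holds near $m$ by Lemma \ref{cauchy}.

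\smallskip\noindent
(b) $\Rightarrow$ (c). Subtracting a flat field does not change $\na X$, so we may assume $X(m)=0$. By Runge's theorem, $c$ is a uniform limit of $W$-valued polynomials on the union of the discs $|\la-\la_j|\le\delta$. For $c=\la^{p-1}v$ the right hand side of \eqref{int} equals $X_p(v)$. So $X$ is a uniform limit near $m$ of linear combinations of the $X_p(v)$. The derivatives converge on a smaller neighbourhood.

\smallskip\noindent
(c) $\Rightarrow$ (a), for an $F$-pair. Suppose that (a) fails for some $j$. By Lemma \ref{index} there is a polynomial $y$ that lies outside the closed subspace $P(\la_j)B_r^W$ for every small $r$. By Lemma \ref{cauchy}, $y=(X|_\gamma)'$ for some $X\in\cS$. On the other hand, \eqref{rec} shows by induction that $X_p(v)'\in P(\la_j)B_r^W$ for all $p$ and all $v\in W$. Hence $\na X$ cannot be approximated on any neighbourhood of $m$.
\end{pf}

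For an $F$-pair, at least $\max_j\mu_j$ chains are therefore needed. When all the zeros are simple, one chain is usually enough. If $\mu_j=1$, put
\beq\label{A}
A_j=\mathop{\rm Res}_{t=0}\,(L(t)-\la_j)^{-1}R(t),\qquad \nu_j={\rm tr}\,A_j .
\eeq
The adjugate of the singular matrix $L(0)-\la_j$ has rank at most one, hence so does $A_j$.

\begin{corollary}\label{one}
Suppose that $\mu_j=1$, $A_jv\neq0$ and $\nu_j\notin\{-1,-2,\dots\}$ for every $j$. Then the single chain $X_p(v)$ is complete at $m$.
\end{corollary}
\begin{pf}
The equation $P(\la_j)Z=0$ reads $Z'=-(A_j/t+O(1))Z$. The leading term $t^kz$ of a non-zero holomorphic solution satisfies $(k+A_j)z=0$. For $k\ge1$ this forces $\nu_j=-k$. For $k=0$ and $z\in\C v$ it forces $A_jv=0$. So $k_j(\C v)=0$, which is (a).
\end{pf}

\subsection{Approximation of jets}
The same argument, applied to formal series, needs no assumption on $L$.

\begin{proposition}\label{formal}
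Suppose that each $P(\la_j)$ maps $\{Z\in\C[[t]]^n:Z(0)\in W\}$ onto $\C[[t]]^n$. Then, for $X\in\cS$, every finite jet of $\na X$ at $m$ is the jet of a linear combination of the $\na X_p(v)$, $v\in W$. For an $F$-pair the converse holds.
\end{proposition}
\begin{pf}
Assume $X(m)=0$ and put $y=(X|_\gamma)'$. Define $Z_j=\sum_k(\la-\la_j)^kZ_{j,k}$ by
$$P(\la_j)Z_{j,0}=y,\qquad P(\la_j)Z_{j,k+1}=Z_{j,k}',\qquad Z_{j,k}(0)\in W.$$
The Taylor coefficients in $t$ of $\Phi$ and $Z_\infty$ are rational in $\la$, with poles only at the $\la_j$. So \eqref{diff} holds over the field $\C((\la-\la_j))$, with $c_j=Z_j|_{t=0}$ in place of $c$. Taking residues, we get
$$X|_\gamma=\sum_j\mathop{\rm Res}_{\la=\la_j}\Phi\,c_j.$$
Modulo $t^{N+1}$, only finitely many coefficients of each $c_j$ matter. We may therefore replace all the $c_j$ by one interpolating $W$-valued polynomial, and conclude by Lemma \ref{cauchy}.

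For the converse, the range of $P(\la_j)$ is closed in the $t$-adic topology, being a continuous image of a linearly compact space. If it is proper it misses a polynomial, and we argue as in (c) $\Rightarrow$ (a).
\end{pf}

\begin{example}\rm
On a bi-flat $F$-manifold $\na e=0$, $[e,E]=e$ and $\na^*_YX=\na_YX-\na_{X*Y}E$, and every affine invertible Euler field on a flat $F$-manifold gives such a structure (see \cite[Section 2]{AL24}). It follows that
\beq\label{Rbi}
R=1-\na E .
\eeq
Consider the non-semisimple structure with flat coordinates $(t,z)$ and
$$e=\d_t,\qquad \d_z\circ\d_z=2{\rm e}^z\d_z-{\rm e}^{2z}\d_t,\qquad E=t\d_t+\d_z .$$
At the origin the only eigenvalue of $L$ is $1$, and
$$P(1)=(t+N)\d_t+R,\qquad N=\begin{pmatrix}-1&-1\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
Here $\mu_1=2$ and $P(1)e=0$. So (a) fails and the chains are not complete.

Nevertheless they approximate all jets. A continuous functional on $\C[[t]]^2$ is a finite sequence of row vectors $\eta_k$. It annihilates the range of $P(1)$ when $\eta_0R=0$ and $\eta_k(k+R)=-k\,\eta_{k-1}N$ for $k\geq1$. If $\eta_0\ne0$, then $\eta_0$ is a multiple of $(1,0)$, and each $\eta_k$ with $k\ge1$ is a non-zero multiple of $(\frac1k,\frac1{k+1})$. The sequence is then infinite. So there is no such non-zero functional, and Proposition \ref{formal} applies.
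\end{example}

\section{Hydrodynamically equivalent connections and completeness}
Let $(\na,\na^*)$ be an $F$-pair. For every constant $\kappa$ the connection $\na^*+\kappa\,*$ is flat, compatible with $*$ and hydrodynamically equivalent to $\na^*$ (compare \cite[Section 9]{AL13}). So $(\na,\na^*+\kappa\,*)$ is an $F$-pair with the same hierarchy, and its tensor $R$ is replaced by $R+\kappa$.

We assume that $[e,E]$ is invertible at $m$. This holds on every bi-flat $F$-manifold. In the semisimple case it means that the differentials of the canonical components of $E$ are independent at $m$, as in \cite{AL13}.

\begin{lemma}\label{large}
Let $T(t)$, $R(t)$ be holomorphic matrices. Suppose that $T$ is lower triangular and that its diagonal entries vanish at most to first order at $t=0$. Then there is $\kappa\in\C$ such that every polynomial is the image of a holomorphic germ under $T\d_t+R+\kappa$.
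\end{lemma}
\begin{pf}
Write $T=\Lambda+N$ with $\Lambda$ diagonal and $N$ strictly triangular. Each diagonal entry $\ell$ is of the form $at+O(t^2)$ or $b+O(t)$, with $a,b\neq0$. Fix the argument of $\kappa$ different from those of all the numbers $-a$. Then $|ak+\kappa|\ge{\rm const}\cdot(k+|\kappa|)$ for $k\ge0$.

Take a small $\varepsilon>0$ and an integer $k_0\geq1$, and put $|\kappa|=k_0/\varepsilon^2$. Define weights by
$$w_0=1,\qquad w_{k+1}=\varepsilon w_k\quad(k<k_0),\qquad w_{k+1}=\varepsilon^3w_k\quad(k\ge k_0).$$
Let $H$ be the Banach space of series with norm $\|\sum y_kt^k\|=\sum|y_k|w_k$. Its elements converge near $0$. Multiplication by $f=\sum f_kt^k$ has norm at most $|f|_\varepsilon=\sum|f_k|\varepsilon^k$, and operator norms can be checked on monomials. Below, $C$ denotes constants that depend only on $\Lambda$ and $\arg\kappa$. We define a diagonal operator $G$ entry by entry.

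If $\ell=at+O(t^2)$, put $Gt^k=t^k/(ak+\kappa)$. Then $(at\d_t+\kappa)G=1$, $\|t\d_tG\|\le C$ and $\|\d_tG\|\le C\varepsilon^{-3}$. Hence $\|(\ell-at)\d_tG\|\le C\varepsilon$.

If $\ell=b+O(t)$, put
$$Gt^k=\frac{t^k}{\kappa}\quad(k<k_0),\qquad Gt^k=\frac{t^{k+1}}{b(k+1)}\quad(k\ge k_0).$$
In the first range $\|\d_tGt^k\|\le\varepsilon\|t^k\|$. In the second, $b\,\d_tGt^k=t^k$ and $\|\kappa Gt^k\|\le C\varepsilon\|t^k\|$. Hence $\|(b\d_t+\kappa)G-1\|\le C\varepsilon$, $\|\d_tG\|\le C$ and $\|(\ell-b)\d_tG\|\le C\varepsilon$.

In both cases $\|G\|\le C/|\kappa|$. Altogether,
$$\|(T\d_t+R+\kappa)G-1\|\le C\varepsilon+C\varepsilon^{-3}|N|_\varepsilon+C|R|_\varepsilon/|\kappa| .$$
First fix $\varepsilon$, smaller than the radii of convergence of $T$ and $R$, so that the first term is less than $1/3$. Next conjugate the operator by ${\rm diag}(1,\theta,\dots,\theta^{n-1})$ with $\theta$ small. This leaves $\Lambda$ unchanged and makes the second term less than $1/3$. Finally take $k_0$ so large that the third term is less than $1/3$. Then $(T\d_t+R+\kappa)G$ is invertible on $H^n$, which contains the polynomials.
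\end{pf}

\begin{theorem}\label{shift}
Let $(\na,\na^*)$ be a holomorphic $F$-pair with $[e,E]$ invertible at $m$. Then the chains of $(\na,\na^*+\kappa\,*)$ are complete at $m$ for all $\kappa$ outside a closed discrete subset of $\C$.
\end{theorem}
\begin{pf}
The Hertling-Manin condition implies ${\rm Lie}_e(\circ)=0$. So in coordinates with $e=\d_t$, the multiplication operators along $\gamma$ all lie in one commutative matrix algebra. After a linear change of frame they are all lower triangular. In this frame $L'(t)=[e,E]\,\circ$, so the diagonal entries of $L(t)$ have non-zero derivative at $t=0$. In particular the $\mu_j$ are finite.

The change from the flat frame alters only the term of order zero in \eqref{P}. By Lemmas \ref{large} and \ref{index}, applied in the new frame, there is $\kappa_j$ such that $P(\la_j)+\kappa_j:B_r^{T_mM}\to B_r$ is onto for small $r$. Let $G$ be a bounded right inverse. Then
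$$(P(\la_j)+\kappa)\,G=1+(\kappa-\kappa_j)G,$$
and $G$ is compact as an operator on $B_r$. The right hand side is therefore invertible for $\kappa$ outside a closed discrete set. Outside the union of these finitely many sets, condition (a) of Theorem \ref{main} holds.
\end{pf}

\section{The semisimple case: smooth flows}
Now let the Lenard pair be real, smooth and semisimple. We work near a closed box $Q\ni m$ in canonical coordinates, so that $\d_i\circ\d_j=\delta_{ij}\d_i$. We assume that $E^i=f_i(u^i)$, that $f_i'\ne0$, and that the intervals $I_i=f_i(Q)$ are pairwise disjoint. Let $\rho_i$ be the $i$-th row of $R$, and put
$$\nu_i=R^i_i/f_i' ,$$
in agreement with \eqref{A}.

\begin{theorem}\label{smooth}
Suppose that, on $Q$, no $\rho_i$ has a zero and no $\nu_i$ takes a value in $\{-1,-2,\dots\}$. Then for every $X\in\cS$ smooth on $Q$, the tensor $\na X$ is a limit in $C^\infty(Q)$ of linear combinations of the $\na X_p(v)$.
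\end{theorem}
\begin{pf}
\emph{Step 1: reduction to the axes.} For $X\in\cS$ write $\na X={\rm diag}(y^1,\dots,y^n)$. The identity $d_\na(\na X)=0$ contains Tsarev's system
\beq\label{ts}
\d_jy^i=\Gamma^i_{ij}(y^j-y^i),\qquad i\neq j.
\eeq
Call \emph{data} of $y$ the restrictions of $y^i$ to the $i$-th coordinate axis through $m$. The $C^q(Q)$ norm of a solution is bounded by a constant times the $C^q$ norm of its data \cite{Ts}.

Indeed, for $q=0$ integrate \eqref{ts} along the segment joining $u$ to its projection on the $i$-th axis, and use the weight $\exp(-K\sum|u^j-m^j|)$ with $K$ large. For $q>0$, the system expresses all derivatives of order $q$, except the $\d_i^qy^i$, through lower ones. The $\d_i^qy^i$ are then estimated by differentiating \eqref{ts} and using Gronwall's inequality.

Parametrize the $i$-th axis by $s=f_i(u^i)\in I_i$. By the Hahn-Banach theorem it suffices to prove the following: if continuous functionals $\xi_i$ on $C^\infty(I_i)$ are such that $\sum_i\xi_i(y^i)=0$ for the data of all the $X_p(v)$, then all the $\xi_i$ vanish.

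\smallskip\noindent
\emph{Step 2: separation of the axes.} Use a flat frame, and let $b_i$ be the column of components of $\d_i/f_i'$. Then $\rho_ib_i=\nu_i$. On the $i$-th axis, \eqref{GM} becomes
$$\frac{d\Phi_i}{ds}=\frac{b_i\rho_i}{\la-s}\,\Phi_i .$$
The solution equal to the identity at $m$ is holomorphic in $\la$ outside $I_i$, infinity included. The expansion of $\rho_i\Phi_iv/(\la-s)$ at infinity generates the $i$-th data of the $X_p(v)$. Hence the row vectors $\xi_i\big(\rho_i\Phi_i/(\la-s)\big)$ have sum zero. The $i$-th one is holomorphic outside $I_i$ and vanishes at infinity. Since the intervals are disjoint, each of them is zero by Liouville's theorem.

From now on we drop the index $i$, and write $I=[\alpha,\beta]$ and $D_\la=\d_s-b\rho/(\la-s)$. For $\la\notin I$ and $\varphi\in C^\infty(I,\C^n)$ define
$$w_\la(\varphi)=\xi\Big(\frac{\rho Z}{\la-s}\Big),\qquad\text{where } D_\la Z=\varphi .$$
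We have just shown that this does not depend on the choice of $Z$. It is holomorphic in $\la$ and is $O(1/\la)$ at infinity. Call an integer $K\ge0$ \emph{admissible} if $F(\la)=w_\la((\la-s)^K\varphi)$ is a polynomial for every $\varphi$.

\smallskip\noindent
\emph{Step 3: large $K$ are admissible.} For small $h>0$, use a partition of unity to write $\varphi$ as a sum of $O(1/h)$ functions $\varphi_l$. Here $\varphi_l$ is supported in $|s-s_l|\le h$ for some $s_l\in I$, and its $k$-th derivative is $O(h^{-k})$. Let $F=\sum F_l$ be the corresponding decomposition.

If we compute $F_l$ with $Z(\alpha)=0$, then $Z$ is supported in $s\ge s_l-h$, and $F_l$ continues holomorphically outside $[s_l-h,\beta]$. If we use $Z(\beta)=0$, it continues outside $[\alpha,s_l+h]$. So $F_l$ is holomorphic outside $[s_l-h,s_l+h]$.

On the circle $|\la-s_l|=2h$, use the first choice when ${\rm Re}\,\la\le s_l$ and the second otherwise. On the interval that carries $Z$ we then have $|\la-s|\ge h$, and so
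$$\int\frac{ds}{|\la-s|}\le2\log(1/h)+{\rm const}.$$
Gronwall's inequality gives $Z=O(h^{K-\omega})$, where $\omega=2\sup|b\rho|$. Each derivative in $s$ costs a factor $1/h$. If $\xi$ has order $q$, it follows that $F_l=O(h^{K-\omega-q-1})$ on the circle, uniformly in $l$. For $p\geq0$, the integral over a large circle is therefore
$$\oint\la^pF\,d\la=\sum_l\oint_{|\la-s_l|=2h}\la^pF_l\,d\la=O(h^{K-\omega-q-1}).$$
Take $K>\omega+q+1$ and let $h\to0$. We find that the Laurent series of $F$ at infinity has no negative powers. Since $F=O(\la^{K-1})$, it is a polynomial.

\smallskip\noindent
\emph{Step 4: descent.} For $K\ge1$ take $Z=(\la-s)^K\psi$ in the definition of $w_\la$. This gives
\beq\label{desc}
w_\la\big((\la-s)^{K-1}(K+b\rho)\psi\big)=w_\la\big((\la-s)^K\psi'\big)-\xi\big((\la-s)^{K-1}\rho\psi\big).
\eeq
The matrix $K+b\rho$ is invertible on $I$, because its determinant is $K^{n-1}(K+\nu)$. So if $K$ is admissible, then so is $K-1$. Hence $0$ is admissible. Since $w_\la(\varphi)$ vanishes at infinity, $w_\la=0$. Now \eqref{desc} with $K=1$ gives $\xi(\rho\psi)=0$ for all $\psi$. As $\rho$ has no zeros, $\xi=0$.
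\end{pf}

\subsection{A resonant example}
Let $\epsilon_1,\dots,\epsilon_n$ be real constants, not all zero. The generalized $\epsilon$-system has a semisimple bi-flat structure \cite{Lo} with $E^i=u^i$. The non-zero Christoffel symbols of $\na$ are determined by
$$\Gamma^i_{ij}=-\Gamma^i_{jj}=\frac{\epsilon_j}{u^i-u^j}\quad(i\neq j),\qquad\Gamma^i_{ii}=-\sum_{j\ne i}\Gamma^i_{ij}.$$
Replace $\na^*$ by $\na^*+\kappa\,*$ with $\kappa=-\sum\epsilon_j$. From \eqref{Rbi} we get $R^i_j=-\epsilon_j$. Thus $RX=-\vartheta(X)\,e$, where $\vartheta=\sum\epsilon_jdu^j$, and $\nu_i=-\epsilon_i$.

One checks that $\na\vartheta=0$. Then \eqref{GM} gives $\na(\Phi v)={\rm diag}(y^i)$ with
$$y^i=-\frac{\vartheta(v)}{\la-u^i}\prod_j\Big(\frac{\la-u^j}{\la-m^j}\Big)^{\epsilon_j}.$$
So the $n-1$ chains issued from $\ker\vartheta$ produce no flow. The remaining chain spans the polynomial flows of Lorenzoni and Magri \cite{LM}.

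If no $\epsilon_i$ is a positive integer, this chain alone is dense in the hierarchy, by Theorem \ref{smooth}. If $\epsilon_i$ is a positive integer, then $y^i$ is a polynomial in $u^i$ of degree less than $\epsilon_i$. Since the data of \eqref{ts} can be prescribed arbitrarily \cite{Ts}, density fails. In this family the condition of Theorem \ref{smooth} is therefore also necessary. Formula \eqref{int} becomes here the classical integral representation for systems of Euler-Poisson-Darboux type.

\section{Flat pencils of metrics and bi-Hamiltonian recursion relations}
Let $g_\la=g_2-\la g_1$ be a flat pencil of contravariant metrics \cite{Du}. Let $\na,\na^*,\na^\la$ be the Levi-Civita connections of $g_1,g_2,g_\la$, and put $L=g_2g_1^{-1}$. The contravariant Christoffel symbols are linear in $\la$, which means that
\beq\label{pencil}
g_\la\na^\la\omega=g_2\na^*\omega-\la g_1\na\omega\qquad\text{for every 1-form }\omega .
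\eeq
Suppose that $e,Le,\dots,L^{n-1}e$ is a frame for some vector field $e$. Then the operators commuting with $L$ are the polynomials in $L$. Define $Y\circ$ as the unique such operator that sends $e$ to $Y$. This is a commutative associative product with unit $e$, and $L=E\,\circ$ for $E=Le$. In general the connections are not compatible with $\circ$ and $*$.

\begin{proposition}\label{metrics}
The connections $\na,\na^*$ form a Lenard pair. Its hierarchy consists of all the bi-Hamiltonian systems of hydrodynamic type of the pencil, and \eqref{chain} is the Lenard-Magri recursion started from the Casimirs of $g_1$.
\end{proposition}
\begin{pf}
The bilinear form $S=\na^*\omega-\na\omega$ is symmetric. By \eqref{pencil}, so is $\na^\la\omega-\na\omega=g_\la^{-1}g_2S$. Letting $\la\to\infty$ we find that $L^TS$ is symmetric, that is, $L^TS=SL$. The same identity then holds for every polynomial in $L$, and this is \eqref{ahe}.

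For $X=g_1\omega$ we have $\na^*(LX)-L\na X=g_2S$. This operator commutes with $L$, because $g_2SL=g_2L^TS=Lg_2S$. Hence \eqref{R} holds.

A system $u_\tau=Vu_x$ is locally Hamiltonian for a flat metric if and only if $V$ is self-adjoint and closed for the exterior covariant derivative of that metric \cite{Ts}. An operator self-adjoint for both metrics commutes with $L$. Conversely, every polynomial in $L$ is self-adjoint for both. Together with \eqref{ahe}, this identifies the hierarchy with the bi-Hamiltonian systems. Finally, as in \cite{AL13}, putting $X_p=g_1dh_p$ turns \eqref{chain} into $g_1\na dh_{p+1}=g_2\na^*dh_p$.
\end{pf}

Real pencils with real simple eigenvalues are locally diagonal, with $g_2^{ii}=f_i(u^i)g_1^{ii}$ \cite{Fe}. The next theorem makes no assumption of homogeneity, exactness or non-resonance.

\begin{theorem}\label{biham}
\begin{enumerate}
\item Let a smooth flat pencil be diagonal near a closed box $Q$, with $g_2^{ii}=f_i(u^i)g_1^{ii}$, $f_i'\ne0$ and the intervals $f_i(Q)$ pairwise disjoint. Then every bi-Hamiltonian system of hydrodynamic type on $Q$ is a limit in $C^\infty(Q)$ of linear combinations of Lenard-Magri flows.
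\item Let a holomorphic flat pencil be such that the differential of $\det(L-\la_j)$ is non-zero at $m$ for each eigenvalue $\la_j$ of $L(m)$. Then for every $v$ outside finitely many hyperplanes of $T_mM$, the single chain $X_p(v)$ is complete at $m$.
\end{enumerate}
\end{theorem}
\begin{pf}
1. Take $e=\sum\d_i$. We have $\Gamma^{*i}_{ii}-\Gamma^i_{ii}=-f_i'/(2f_i)$, so \eqref{R} gives
$$R^i_i=f_i'+f_i(\Gamma^{*i}_{ii}-\Gamma^i_{ii})=\tfrac12f_i' .$$
Thus $\nu_i=1/2$ and $\rho_i\ne0$, and Theorem \ref{smooth} applies.

2. By the hypothesis, the adjugate of $L(m)-\la_j$ is non-zero. So each eigenspace of $L(m)$ is a line, and $L(m)$ has cyclic vectors. Choose $e$ with $e(m)$ cyclic and transversal to the hypersurfaces $\det(L-\la_j)=0$. Then $\mu_j=1$ for all $j$.

By \eqref{R} and \eqref{pencil}, $P(\la)(g_1\omega)=g_\la\na^\la_e\omega$. So for $t\ne0$ the solutions of $P(\la_j)Z=0$ correspond to the covectors that are parallel for $g_{\la_j}$. Their Gram matrix is constant, while $\det g_{\la_j}$ has a simple zero at $t=0$. Hence the Wronskian is $t^{-1/2}$ times a unit. By Liouville's formula it is also $t^{-\nu_j}$ times a unit. Therefore $\nu_j=1/2$ and $A_j\neq0$. Corollary \ref{one} applies to every $v$ outside the hyperplanes $\ker A_j$.
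\end{pf}

\begin{remark}\rm
The hypothesis of the second part holds at the points where the eigenvalues are simple and have non-zero differentials. It also holds wherever the coefficients of the characteristic polynomial of $L$ have independent differentials, even if the eigenvalues collide there.
\end{remark}

\end{document}
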